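# Universal Stokes schobers and categorification of fission algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Stokes schober is a semi-orthogonal decomposition that returns to itself under mutation along a given braid. $N$-spherical functors are the case of two strands. For every positive braid divisible by the full twist, we construct an $(\infty,2)$-category whose representations are these schobers. Its Hom-categories have full exceptional collections, and its Grothendieck ring is the ring whose modules are the Stokes data. For two strands we obtain the universal $N$-spherical functor and prove that it categorifies Boalch's fission algebra. We deduce that every Stokes structure on an abelian group is the Grothendieck group of a schober, and prove the same on all other wild Riemann surfaces. We also show that Stokes schobers depend only on a transverse link, which yields a Fourier transform for them.

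## Introduction

We show that the Stokes data of irregular connections are exactly what remains of periodic semi-orthogonal decompositions after passing to Grothendieck groups.

**Periodic decompositions and Stokes data.** The braid group $\mathrm{Br}_n$ acts by mutations on sufficiently admissible $n$-term semi-orthogonal decompositions (SODs) of a stable $\infty$-category. Let $\Delta$ be the half twist and let $\gamma\in\mathrm{Br}_n$. A *Stokes schober of type $\gamma$* is a category with an SOD $\mathfrak S$ such that
$$\mathfrak S\,\gamma\Delta^2=\mathfrak S .$$
For $n=2$ and $\gamma=\sigma_1^{N-2}$ this is $N$-periodicity. Dyckerhoff, Kapranov and Schechtman [DKS] proved that it holds exactly when the gluing functor is $N$-spherical.

If $\gamma$ is positive, the Grothendieck group of a Stokes schober carries Stokes data with Stokes braid $\gamma\Delta^2$. All unramified irregular classes on the affine line have Stokes braids of this form. Such data are modules over a ring $R_\gamma$, a path algebra with certain matrices inverted. For two strands, $R_\gamma$ is generated by arrows $x_1,\dots,x_{N-2}$ and the inverse of their continuant. It is Boalch's fission algebra with the formal monodromy left unspecialized.

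**The universal schober.** In [DKS, Remark 6.2.1] it is proposed to construct an $(\infty,2)$-category $\mathbb Sph_N$ whose representations are the $N$-spherical functors, with the expectation that it categorifies the fission algebra. The extension to other graphs is raised in [DKS, §6.1].

There is no formal reason for the Grothendieck ring to be so large. Killing an object also kills its summands, and the functors lifting the $x_j$ are tied to one another by adjunction. For instance, when $N=5$ one can invert $x_1$ in the ring, but an equivalence of nonzero categories is never $5$-spherical.

Our main result, Theorem 4.1.1, solves this problem for every positive braid $\gamma$. We construct an $(\infty,2)$-category $\mathbb U_\gamma$ with $n$ objects such that
$$\{\text{Stokes schobers of type }\gamma\}\simeq\mathrm{Fun}(\mathbb U_\gamma,\mathbb St),\qquad K_0(\mathbb U_\gamma)\cong R_\gamma .$$
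The Hom-categories of $\mathbb U_\gamma$ have full exceptional collections, so we also obtain their higher K-theory and Hochschild homology. As a consequence, **every Stokes structure of type $\gamma\Delta^2$ on an abelian group is the Grothendieck group of a Stokes schober** (Theorem 4.2.1). On surfaces other than the disc this holds for arbitrary positive braids along the boundary (Theorem 4.3.1).

**Doubling.** We do not compute a quotient of a free $2$-category. We build the free schober from below, as a union of categories with finite exceptional collections. Each step replaces the complement of a semi-orthogonal pair by two copies of itself. The main work is to find a system of semi-orthogonality conditions which survives all the steps and forces periodicity in the limit.

**Markov moves and the Fourier transform.** Doubling also realizes the positive Markov move. So for arbitrary $\gamma$, the $(\infty,2)$-category of Stokes schobers depends only on the transverse link obtained by closing $\gamma$ (Theorem 5.1.2). This gives a Fourier equivalence for every irregular class on the affine line whose exponents have degree greater than $1$ (Corollary 5.2.1).

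**Relation to other work.** The description of irregular schobers by mutations along a braid is due to Kuwagaki [Ku] and Sanda–Shamoto [SS]. The universal spherical functor, which is the case $N=4$, was found by Gammage, Hilburn and Mazel-Gee [GHM] and by Abellán and Gödicke [AG]. The construction in [AG] inverts the twist, using that it is an endomorphism of the adjunction. We know of no earlier computation for $N\ge5$.

A Fourier transform for schobers with regular singularities was studied in [KSS]. Okitani [Ok] gave a bijection between $N$-periodic SODs with $m$ terms and with $N-m$ terms. This is our Theorem 5.1.2 for torus braids, at the level of objects. Its linear counterpart is Gale duality [DH]. Related link invariants built from Markov moves appear in [BEY, Ng]. The way we kill K-theory classes in §4.2 follows Ramzi, Sosnilo and Winges [RSW].

**Organization of the paper.** Section 1 describes the linear algebra. Section 2 collects facts on mutations and introduces doubling. Section 3 constructs the free schobers, and Section 4 deduces the main results. Section 5 treats Markov moves. Section 6 contains examples and open questions.

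## 1. Decategorified picture: Stokes modules

### 1.1. Stokes modules and Stokes filtrations

Fix a positive braid word $\gamma=\sigma_{i_1}\cdots\sigma_{i_\ell}$ on $n$ strands. The gaps between its letters, including the two ends, are the *slices* $0,\dots,\ell$. We record a decomposition $V=V_1\oplus\dots\oplus V_n$ of an abelian group by its lower and upper flags
$$L_b=V_1\oplus\dots\oplus V_b,\qquad U_b=V_{b+1}\oplus\dots\oplus V_n,\qquad 0\le b\le n,$$
and call $b$ the *height*.

**Definition 1.1.1.** A *Stokes module of type $\gamma$* is an abelian group $V$ with a decomposition $V=\bigoplus_a V_{j,a}$ in each slice $j$, whose flags $L_{j,b},U_{j,b}$ satisfy the following.

- **(M)** For $1\le j\le\ell$ and $i=i_j$, the flags in slices $j-1$ and $j$ agree at all heights $b\ne i$, and
$$U_{j-1,i}\cap L_{j-1,i+1}=U_{j,i-1}\cap L_{j,i}.$$
- **(P)** $V=U_{\ell,b}\oplus L_{0,b}$ for all $b$.

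The equation in (M) says that $V_{j-1,i+1}=V_{j,i}$.

Two flags are *in position $s_i$* if they agree at heights $b\neq i$ and their $i$th terms are complementary in $F_{i+1}/F_{i-1}$. A *Stokes filtration of type $\gamma\Delta^2$* on $V$ consists of flags $F^0,\dots,F^\ell,F^\infty$ such that $F^{j-1},F^j$ are in position $s_{i_j}$ and $F^\infty$ is opposite to both $F^\ell$ and $F^0$. We omit the flags inside the two half twists, since they are determined by those at the ends.

**Proposition 1.1.2.** Stokes modules of type $\gamma$ are the same as Stokes filtrations of type $\gamma\Delta^2$.

*Proof:* Given a Stokes module, put $F^j_b=L_{j,b}$ and $F^\infty_{n-b}=U_{\ell,b}$. Conversely, the opposite flags $F^\ell,F^\infty$ determine a decomposition in slice $\ell$. Given the decomposition in slice $j$, exactly one decomposition in slice $j-1$ satisfies (M) and has lower flag $F^{j-1}$. Its summands in positions $i,i+1$ are $F_i^{j-1}\cap U_{j,i-1}$ and $V_{j,i}$. Condition (P) says that $F^\infty$ is opposite to $F^0$. ∎

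An *irregular class* at $\infty$ is a Galois-invariant set $\Theta=\{q_1,\dots,q_n\}$ of distinct Puiseux polynomials in positive powers of $z$. As $z$ runs along a large circle, the $q_a(z)$ trace out the *Stokes braid*, and the derivatives $q_a'(z)$ trace out a braid $\gamma_\Theta$. The Stokes braid is $\gamma_\Theta\Delta^2$, because $q'$ is obtained from $q/z$ by multiplying each coefficient by a positive number.

Suppose all differences $q_a-q_b$ have degree at least $1$, as happens in the unramified case. Then $\gamma_\Theta$ is positive. Finite-dimensional complex Stokes modules of type $\gamma_\Theta$ classify algebraic connections on $\mathbb C$ with exponents in $\Theta$; see [Ma, STWZ].

### 1.2. Fission algebras

Number the strands by their positions in slice $0$. Let $Q_\gamma$ be the quiver with the strands as vertices and one arrow $x_j$ for each letter. The arrow goes from the strand which rises at that letter to the strand which descends.

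Let $B_\gamma$ be the product, over $j=1,\dots,\ell$, of the $n\times n$ matrices which have the block
$$\begin{pmatrix}0&-1\\ 1&x_j\end{pmatrix}$$
in rows and columns $i_j,i_j+1$ and agree with the identity elsewhere. Each $1$ stands for the idempotent $e_a$ of the appropriate strand.

**Definition 1.2.1.** The *fission algebra* $R_\gamma$ is the universal localization of the path algebra $\mathbb ZQ_\gamma$ at the lower right corners of $B_\gamma$ of sizes $1,\dots,n-1$.

**Proposition 1.2.2.** Stokes modules of type $\gamma$ are the same as left $R_\gamma$-modules, with $e_aV=V_{0,a}$.

*Proof:* Given the decomposition in slice $j-1$, condition (M) leaves only the choice of $V_{j,i+1}$. It is a complement to $V_{j-1,i+1}$ in $V_{j-1,i}\oplus V_{j-1,i+1}$. So it equals $\{x_jv-v\}$ for a unique, arbitrary homomorphism $x_j:V_{j-1,i}\to V_{j-1,i+1}$, and is thereby identified with $V_{j-1,i}$.

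Thus chains of decompositions satisfying (M) are representations of $Q_\gamma$, and $B_\gamma$ expresses slice $\ell$ in terms of slice $0$. Condition (P) says that the maps $U_{\ell,b}\to V/L_{0,b}$ are invertible. These maps are the corners of $B_\gamma$. ∎

**Example 1.2.3.** For $\gamma=\sigma_1^{N-2}$ the only corner is the signed continuant $E_{N-2}(x_1,\dots,x_{N-2})$ of [DKS]. For even $N$, and up to signs of the arrows, $R_\gamma$ is the integral form of the Boalch algebra of the graph with two vertices and $N/2-1$ edges [Bo, FF]. Boalch's algebras $\mathcal F^q$ are obtained by setting the formal monodromies equal to scalars.

For any unramified $\Theta$, the quiver $Q_{\gamma_\Theta}$ is the double of the graph joining $a$ and $b$ by $\deg(q_a-q_b)-1$ edges.

## 2. Semi-orthogonal decompositions, mutations and doubling

### 2.1. Generalities

**Conventions.** Let $\mathbf k$ be a field, $\mathbb Z$, or the sphere spectrum. Then $K_0(\mathbf k)=\mathbb Z$ and $K_{-1}(\mathbf k)=0$. A *category* is a small, idempotent complete, $\mathbf k$-linear stable $\infty$-category. Functors are exact and $\mathbf k$-linear. Subcategories are full, stable and closed under retracts. Categories form a cocomplete symmetric monoidal $(\infty,2)$-category $\mathbb St$; see [BGT].

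For subcategories $X,Y$ we write
$$X\prec Y\quad\text{if}\quad \mathrm{Hom}(y,x)=0\ \text{ for all }x\in X,\ y\in Y .$$
Thus $X^\perp\prec X\prec{}^\perp X$. We write $X\vee Y$ for the subcategory generated by $X$ and $Y$. The notation $\langle X_1,\dots,X_m\rangle$ means the generated subcategory and also asserts that $X_a\prec X_b$ for $a<b$. If this subcategory is everything, we have an SOD.

A subcategory $X\subset C$ is *left admissible* if $C=\langle X,{}^\perp X\rangle$, *right admissible* if $C=\langle X^\perp,X\rangle$, and *admissible* if both hold. It is *$\infty$-admissible* if all its iterated orthogonals are admissible.

**Finite categories.** Call a category *finite* if its Hom-objects are perfect and it has a finite full exceptional collection. Such a category is smooth and proper. We use the following standard consequences [BK].

- A left or right admissible subcategory of a finite category is admissible.
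- If $X\prec Y$ are admissible, so is $\langle X,Y\rangle$. There is then a unique $Z$ with $C=\langle X,Z,Y\rangle$, and $Z\simeq C/\langle X,Y\rangle$.
- If $Y\subset X$ are admissible, there are unique $G,G'$ with $X=\langle G,Y\rangle=\langle Y,G'\rangle$.

**Tame functors.** Call a functor *tame* if it has iterated left and right adjoints of all orders. Tame functors are closed under composition, adjoints and cones.

An embedding $\varepsilon:X\to C$ is tame exactly when $X$ is $\infty$-admissible. Indeed, if $\varepsilon^*$ exists, then $\varepsilon^{**}$ exists exactly when $X^\perp$ is right admissible, and $\varepsilon^{**}$ is then fully faithful with image $X^{\perp\perp}$. One iterates this, and argues likewise on the left. Composing embeddings and their adjoints gives:

**(T)** If $X\subset Y\subset C$ and $Y$ is $\infty$-admissible in $C$, then $X$ is $\infty$-admissible in $Y$ if and only if it is so in $C$.

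These remarks apply equally in the arrow $(\infty,2)$-category $\mathrm{Fun}(\Delta^1,\mathbb St)$. There a commutative square has an adjoint when both its sides do and the mate is invertible. For a functor $F:C\to D$ taking $X$ into $X_D$, tameness of the square of embeddings means that $X$ and $X_D$ are $\infty$-admissible and that $F$ respects all their iterated orthogonals.

### 2.2. Mutations and Stokes schobers

An SOD $\mathfrak S=(A_1,\dots,A_n)$ has flags $L_b=\langle A_1,\dots,A_b\rangle$ and $U_b=\langle A_{b+1},\dots,A_n\rangle$. If $\langle A_i,A_{i+1}\rangle=\langle A_{i+1},A'\rangle$ for some $A'$, the mutation $\mathfrak S\sigma_i$ is obtained by replacing the first pair by the second. In terms of flags this is condition (M).

A functor between categories with SODs *preserves* them if it takes each component into the corresponding one.

**Lemma 2.2.1.** (a) The mutation $\mathfrak S\Delta$ is defined if and only if all $U_b$ are left admissible. Then $L_{n-b}(\mathfrak S\Delta)=U_b(\mathfrak S)$, and a functor preserving $\mathfrak S$ and $\mathfrak S\Delta$ preserves all the SODs met in between.

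(b) Suppose two positive words represent the same braid. If mutation along the first is defined, so is mutation along the second, with the same result. A functor preserving all SODs along the first word preserves all those along the second.

*Proof:* Take the reduced word of $\Delta$ which moves the last component to the first place, then the new last component to the second place, and so on. The two-term decompositions met along it are
$$\big\langle\langle L_c,U_b\rangle,\ U_c\cap{}^\perp U_b\big\rangle,\qquad c\le b .$$
They all exist exactly when all $U_b$ are left admissible, and they are formed from the flags of $\mathfrak S$ and $\mathfrak S\Delta$. This proves (a) for this word.

For $n=3$, the other reduced word ends at the same SOD. The only new two-term decomposition along it is $\langle A_2,\langle A_3,{}^\perp U_1\rangle\rangle$, so (a) holds for it too. Applying this to three consecutive components gives (b), and (b) gives (a) for every reduced word. ∎

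Call $\mathfrak S$ *$\infty$-admissible* if all $L_b$ are. The flags of $\mathfrak S\sigma_i^{\pm1}$ are obtained from those of $\mathfrak S$ by repeatedly taking the orthogonal of one subcategory inside another. So (T) shows that $\mathrm{Br}_n$ acts, on the right, on $\infty$-admissible SODs. Its version for arrows shows that a functor preserving all $\mathfrak S\Delta^m$, $m\in\mathbb Z$, preserves the whole orbit of $\mathfrak S$.

**Definition 2.2.2.** The $(\infty,2)$-category $\mathbb Sod_n$ has as objects the categories with an $\infty$-admissible $n$-term SOD $\mathfrak S$. Its $1$-morphisms are the functors preserving $\mathfrak S\beta$ for all $\beta\in\mathrm{Br}_n$, and its $2$-morphisms are all natural transformations. For $\gamma\in\mathrm{Br}_n$, the *Stokes schobers of type $\gamma$* form the full subcategory $\mathbb Sch(\gamma)$ defined by $\mathfrak S\gamma\Delta^2=\mathfrak S$.

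**Proposition 2.2.3.** Let $\gamma$ be a positive word. A Stokes schober of type $\gamma$ is the same as a category $C$ with SODs $\mathfrak S_0,\dots,\mathfrak S_\ell$ satisfying (M) and

**(P)** $C=\langle U_{\ell,b},L_{0,b}\rangle$ for all $b$.

Morphisms of Stokes schobers are the functors preserving $\mathfrak S_0,\dots,\mathfrak S_\ell$.

*Proof:* By Lemma 2.2.1(a), condition (P) says that $\mathfrak S_\ell\Delta^2$ is defined and equals $\mathfrak S_0$. So a Stokes schober gives such data.

Conversely, given such data, mutation along $(\gamma\Delta^2)^m$ is defined for all $m\geq1$ and fixes $\mathfrak S_0$. This braid equals both $\Delta^{2m}\gamma^m$ and $\gamma^m\Delta^{2m}$. By Lemma 2.2.1(b), $\mathfrak S_0\Delta^{2m}$ is defined and $\mathfrak S_0=(\mathfrak S_0\gamma^m)\Delta^{2m}$. Hence $\mathfrak S_0$ is $\infty$-admissible.

A functor preserving all $\mathfrak S_j$ preserves $\mathfrak S_\ell\Delta$, whose flags are the $U_{\ell,b}$ and $L_{0,b}$. By the same lemma it preserves all $\mathfrak S_0\Delta^m$, and hence the orbit. ∎

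In particular, $K_0$ takes Stokes schobers to $R_\gamma$-modules. We write $A_a(D)$ for the $a$th component of a Stokes schober $D$ in slice $0$.

### 2.3. Doubling

Let $Z\subset C$ be a subcategory. The *doubling of $C$ along $Z$* is the category $\widehat C$ of arrows $x\to y$ in $C$ whose fiber lies in $Z$. It is the lax sum of $Z$ and $C$ along the embedding, in the sense of [CDW] and [DKS, §2.3].

We identify $C$ with the identity arrows. For $z\in Z$ put $z'=(z\to0)$ and $z''=(0\to z)$. These objects form two copies $Z',Z''$ of $Z$, the *halves*, and there is a triangle $z''\to z\to z'$. Computing in the arrow category gives, for $c\in C$,
$$\begin{gathered}\widehat C=\langle C,Z'\rangle=\langle Z'',C\rangle,\qquad Z'\prec Z'',\\ \mathrm{Hom}(c,z')=\mathrm{Hom}(c,z),\qquad \mathrm{Hom}(z'',c)=\mathrm{Hom}(z,c).\end{gathered}\tag{2.3.1}$$

**Lemma 2.3.2.** Let $C=\langle L,Z,U\rangle$.

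(a) We have $\widehat C=\langle\widehat L,\widehat U\rangle$, where $\widehat L=\langle L,Z'\rangle$ and $\widehat U=\langle Z'',U\rangle$.

(b) Let $D=\langle L_D,U_D\rangle$. Restriction is an equivalence from the category of functors $\widehat C\to D$ taking $\widehat L,\widehat U$ into $L_D,U_D$ to the category of functors $C\to D$ taking $L,U$ into $L_D,U_D$.

(c) The same holds for homomorphisms from $K_0(\widehat C)$ and $K_0(C)$ to an abelian group $L_V\oplus U_V$.

*Proof:* Part (a) follows from (2.3.1).

A lax sum is also a lax colimit [CDW; DKS, Theorem 2.3.2]. So a functor on $\widehat C$ is a functor $F$ on $C$, a functor $G$ on $Z$, and a transformation $F|_Z\to G$ representing $z\to z'$. The condition in (b) asks that $G$ take values in $L_D$ and that the fiber of this transformation take values in $U_D$. Such a triangle exists uniquely and functorially in $F$, because
$$\mathrm{Fun}(Z,D)=\langle\mathrm{Fun}(Z,L_D),\mathrm{Fun}(Z,U_D)\rangle .$$

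For (c), we have $K_0(\widehat C)=K_0(C)\oplus K_0(Z')$. The class $[z']$ must go to the $L_V$-component of the image of $[z]$. ∎

## 3. Free Stokes schobers

In this section $\gamma$ is a positive word. Until the end of the proof of Theorem 3.3.1 we assume that $n\geq 2$ and that every generator $\sigma_a$ occurs in $\gamma$.

### 3.1. Markings

For a slice $p$ and a height $a$, define heights $h_j=h_j(p,a)$ and $g_j=g_j(p,a)$ as follows. Put $h_p=g_p=a$. When moving away from slice $p$ across a letter $\sigma_i$, increase $h$ by $1$ if it equals $i$, and decrease $g$ by $1$ if it equals $i$. Otherwise leave them unchanged. By (M), in every Stokes schober or module
$$L_{p,a}\subset L_{j,h_j},\qquad U_{p,a}\subset U_{j,g_j}.\tag{3.1.1}$$

A marking is a finite approximation to a Stokes schober. It remembers only the lower flags on the left of a chosen slice, and only the upper flags on its right.

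**Definition 3.1.2.** A *marking* $\mathfrak M$ consists of a finite category $C$, a slice $p$ called the *cursor*, and admissible subcategories
$$L_{j,b}\ \ (j\le p),\qquad U_{j,b}\ \ (j\ge p),\qquad 0\le b\le n .$$
In each slice the $L_{j,b}$ increase from $0$ to $C$ and the $U_{j,b}$ decrease from $C$ to $0$. Flags in slices $j-1$ and $j$ agree at heights $b\ne i_j$ whenever both are defined. We require the following, writing $i=i_j$.

- **(i)** $L_{p,b}\prec U_{p,b}$ and $U_{\ell,b}\prec L_{0,b}$ for all $b$. We call these the *cursor pairs* and the *end pairs*.
- **(ii)** For $1\le j\le p$, we have $L_{j-1,i}=\langle G,L_{j,i-1}\rangle$ with $G\prec L_{j,i}$.
- **(ii′)** For $p<j\le\ell$, we have $U_{j,i}=\langle U_{j,i+1},G\rangle$ with $U_{j-1,i}\prec G$.
- **(iii)** The following quotients, called *defects*, are finite categories:
$$C/\langle L_{p,b},U_{p,b}\rangle,\qquad C/\langle U_{\ell,b},L_{0,b}\rangle,\qquad L_{0,b}/L_{0,b-1},\qquad U_{\ell,b-1}/U_{\ell,b},$$
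$$L_{j,i+1}/(L_{j-1,i}\vee L_{j,i})\ \ (j\le p),\qquad U_{j,i-1}/(U_{j-1,i}\vee U_{j,i})\ \ (j>p).$$

The definition is self-dual. Passing to $C^{\mathrm{op}}$ and reversing the order of slices and heights exchanges $L$ with $U$, and (ii) with (ii′).

For a Stokes schober $D$, let $\mathrm{Fun}(\mathfrak M,D)$ be the category of *marked* functors $C\to D$. These are the functors taking each subcategory of the marking into the subcategory of $D$ with the same name. For a Stokes module $V$, define the group $\mathrm{Hom}(\mathfrak M,V)$ of marked homomorphisms $K_0(C)\to V$ in the same way.

### 3.2. Three moves

**Move I: doubling a cursor pair.** Choose $0<a<n$ and write $C=\langle L_{p,a},Z,U_{p,a}\rangle$. Put $h=h(p,a)$ and $g=g(p,a)$. Double $C$ along $Z$ and replace
$$L_{j,b}\ \text{ by }\ \langle L_{j,b},Z'\rangle\quad(b\ge h_j),\qquad U_{j,b}\ \text{ by }\ \langle Z'',U_{j,b}\rangle\quad(b\le g_j).$$

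**Move II: doubling an end pair.** Choose $0<a<n$ and write $C=\langle U_{\ell,a},Z,L_{0,a}\rangle$. Put $h=h(0,a)$ and $g=g(\ell,a)$. Double $C$ along $Z$ and replace
$$L_{j,b}\ \text{ by }\ \langle Z'',L_{j,b}\rangle\quad(b\ge h_j),\qquad U_{j,b}\ \text{ by }\ \langle U_{j,b},Z'\rangle\quad(b\le g_j).$$

In both moves the remaining marked subcategories are unchanged.

**Move III: a step of the cursor.** Suppose the cursor is *full*, meaning that $C=\langle L_{p,b},U_{p,b}\rangle$ for all $b$. To step to the left, let $i=i_p$ and $B=U_{p,i-1}\cap L_{p,i}$. Put
$$U_{p-1,i}=\langle B,U_{p,i+1}\rangle,\qquad U_{p-1,b}=U_{p,b}\quad(b\ne i),$$
and forget the lower flag in slice $p$. The step to the right is dual.

**Proposition 3.2.1.** Each move turns a marking $\mathfrak M$ into a marking $\mathfrak M^+$. For all Stokes schobers $D$ and Stokes modules $V$, restriction gives
$$\mathrm{Fun}(\mathfrak M^+,D)\simeq\mathrm{Fun}(\mathfrak M,D),\qquad \mathrm{Hom}(\mathfrak M^+,V)\cong\mathrm{Hom}(\mathfrak M,V).$$

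*Proof for Moves I and II:* The category $Z$ is a defect, so it is finite. Hence $\widehat C$ is finite, and the new subcategories are admissible. The heights $h_{j-1},h_j$ are either equal, or are $i_j$ and $i_j+1$ in some order. So for $b\neq i_j$ the conditions $b\ge h_{j-1}$ and $b\ge h_j$ are equivalent, and neighbouring lower flags still agree. The same holds for upper flags.

*Condition (i).* The doubled pair becomes an SOD by Lemma 2.3.2(a).

In a pair of the same kind at a height $b\neq a$, exactly one member grows. By duality take $b>a$. In Move I, $L_{p,b}$ acquires $Z'$, and $Z'\prec U_{p,a}\supset U_{p,b}$. In Move II, $L_{0,b}$ acquires $Z''$, and $U_{\ell,b}\subset U_{\ell,a}\prec Z''$.

In a pair of the other kind, the first member can acquire only $Z''$ and the second only $Z'$. Since $Z''\prec C\prec Z'$, it suffices to show that they do not both grow. That would require $h_0\le b\le g_\ell$ in Move I, and $h_p\le b\le g_p$ in Move II. But $h\ge a\ge g$ throughout. The letter $\sigma_a$ occurs on some side of the cursor, and it makes one of the two relevant inequalities strict. So no such $b$ exists.

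*Condition (ii).* Let $j\le p$ and $i=i_j$.

In Move I we have $h_{j-1}\ne i$. So $L_{j-1,i}$ and $L_{j,i-1}=L_{j-1,i-1}$ either both acquire $Z'$ or both stay the same. The old $G$ still works, since $G\subset C\prec Z'$.

In Move II there are three cases.

- If $h_{j-1}>i$, none of the subcategories in (ii) changes.
- If $h_{j-1}=i$, only $L_{j-1,i}$ changes. Replace $G$ by $\langle Z'',G\rangle$, which satisfies $\langle Z'',G\rangle\prec L_{j,i}$.
- If $h_{j-1}<i$, all three acquire $Z''$. Write $\langle Z'',G\rangle=\langle G',Z''\rangle$. The new $L_{j-1,i}$ is $\langle G',\langle Z'',L_{j,i-1}\rangle\rangle$. Also $G'\prec Z''$ and $G'\subset\langle Z'',G\rangle\prec L_{j,i}$, so $G'$ works.

Condition (ii′) is dual.

*Condition (iii).* The defect of the doubled pair becomes zero. In any other defect $X/Y$, the subcategory $Y$ acquires at most one half, by the discussion of (i). If it does, then $X$ acquires the same half and the defect is unchanged. If only $X$ grows, the defect acquires $Z$ as a new first or last semi-orthogonal component. So all defects stay finite.

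*Marked functors.* By Lemma 2.3.2(b), a marked functor on $C$ extends uniquely to a functor on $\widehat C$ which respects the doubled pair. By (3.1.1) the extension respects all the enlarged subcategories. Conversely, a marked functor on $\widehat C$ respects the doubled pair. Homomorphisms are treated in the same way, using Lemma 2.3.2(c). ∎

*Proof for Move III:* By duality, consider a step to the left. Fullness gives
$$L_{p,i}=\langle L_{p,i-1},B\rangle,\qquad U_{p,i-1}=\langle B,U_{p,i}\rangle .$$
So the new upper flag is decreasing.

By (ii), $L_{p-1,i}=\langle G,L_{p,i-1}\rangle\prec B$. Also $L_{p-1,i}\subset L_{p,i+1}\prec U_{p,i+1}$. This gives (i) at the new cursor.

Write $U_{p,i}=\langle U_{p,i+1},G'\rangle$. Since $B\prec U_{p,i}$, we have $U_{p-1,i}\prec G'$. This is (ii′) for $j=p$.

Two defects are new. The first is
$$C/\langle L_{p-1,i},U_{p-1,i}\rangle\simeq L_{p,i+1}/(L_{p-1,i}\vee L_{p,i}),$$
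which is an old defect. The second is $U_{p,i-1}/(U_{p-1,i}\vee U_{p,i})=0$.

Finally,
$$U_{p-1,i}\cap L_{p-1,i+1}=B=U_{p,i-1}\cap L_{p,i}.\tag{3.2.2}$$
By (M), the two corresponding intersections in $D$ coincide. A functor marked for either marking takes $B$ into this subcategory of $D$. It is then marked for the other, since $L_{p,i}=\langle L_{p,i-1},B\rangle$ and $U_{p-1,i}=\langle B,U_{p,i+1}\rangle$. The same argument applies to $V$. ∎

### 3.3. Passing to the limit

**Theorem 3.3.1.** For every positive word $\gamma$ and every $1\le a\le n$ there are a Stokes schober $\mathcal M_a$ and an object $m_a\in A_a(\mathcal M_a)$ with the following properties.

(a) For every Stokes schober $D$, evaluation at $m_a$ is an equivalence $\mathrm{Hom}(\mathcal M_a,D)\to A_a(D)$.

(b) The map $R_\gamma e_a\to K_0(\mathcal M_a)$, $r\mapsto r[m_a]$, is an isomorphism.

(c) Each $A_b(\mathcal M_a)$ is an increasing union of finite categories, each obtained from the preceding one by adding finite semi-orthogonal components at the ends. In particular, it has perfect Hom-objects and a full exceptional collection.

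*Proof:* Start with $C=\mathrm{Perf}(\mathbf k)$, $m_a=\mathbf k$ and $p=0$. Put $L_{0,b}=C$ for $b\ge a$ and $U_{j,b}=C$ for $b\le g_j(0,a-1)$, and let the other subcategories be zero. This is a marking $\mathfrak M_0$. Indeed, no pair in (i) has two nonzero members, and (ii′) holds with $G=0$ because $g_j\neq i_j$. By (3.1.1),
$$\mathrm{Fun}(\mathfrak M_0,D)=A_a(D),\qquad \mathrm{Hom}(\mathfrak M_0,V)=e_aV .$$

Move the cursor back and forth between $0$ and $\ell$ forever. Before each step, apply Move II at every height and then Move I at every height. Move I kills one cursor defect and leaves the other cursor defects unchanged. So the cursor becomes full, and the step is allowed. We obtain markings $\mathfrak M_t$ on categories $C_0\subset C_1\subset\cdots$. Let $\mathcal M_a$ be their union.

We claim that each $L_{j,b}$ and $U_{j,b}$ only grows, over the times at which it is defined. Argue by induction on time. Doublings only enlarge subcategories, so we need only consider a flag that is forgotten and later restored. Suppose the cursor leaves slice $p$ to the left and later returns, and let $i=i_p$. At both moments $L_{p,b}=L_{p-1,b}$ for $b\neq i$, and
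$$L_{p,i}=\langle L_{p-1,i-1},\ U_{p-1,i}\cap L_{p-1,i+1}\rangle .$$
By induction the subcategories in slice $p-1$ have only grown in between. The other direction is dual. This proves the claim.

Define the flags of $\mathcal M_a$ as the unions over time. Each slice is a full cursor at arbitrarily late times, so each slice gives an SOD. Each letter is crossed infinitely often, so (3.2.2) gives (M). Each end defect vanishes at arbitrarily late times, which gives (P). By Proposition 2.2.3, $\mathcal M_a$ is a Stokes schober.

A functor from $\mathcal M_a$ is a morphism of schobers exactly when all its restrictions to the $C_t$ are marked. Proposition 3.2.1 therefore gives
$$\mathrm{Hom}(\mathcal M_a,D)=\varprojlim_t\mathrm{Fun}(\mathfrak M_t,D)\simeq A_a(D).$$
Since $K_0$ commutes with filtered colimits, the same argument gives $\mathrm{Hom}_{R_\gamma}(K_0(\mathcal M_a),V)\cong e_aV$ for every $V$. This proves (a), and (b) follows by the Yoneda lemma.

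The component $A_b(\mathcal M_a)$ is the colimit of the defects $L_{0,b}/L_{0,b-1}$. Each move leaves such a defect unchanged or adds a finite component at one end. This proves (c).

It remains to remove our assumption on $\gamma$. For $n=1$ take $\mathrm{Perf}(\mathbf k)$. If some $\sigma_c$ does not occur, then the flags at height $c$ are the same in all slices. Condition (P) then says that $L_{0,c}$ and $U_{0,c}$ are mutually orthogonal. So a Stokes schober is a pair of Stokes schobers, for the parts of $\gamma$ below and above height $c$. Stokes modules split in the same way, and we conclude by induction on $n$. ∎

## 4. The universal schober and its K-theory

### 4.1. The main theorem

Let $\gamma$ be a positive braid. Define $\mathbb U_\gamma$ as the opposite of the full subcategory of $\mathbb Sch(\gamma)$ on $\mathcal M_1,\dots,\mathcal M_n$. It is enriched in $\mathbb St$, its objects are $1,\dots,n$, and
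$$\mathbb U_\gamma(a,b)=\mathrm{Hom}(\mathcal M_b,\mathcal M_a)\simeq A_b(\mathcal M_a).$$

**Theorem 4.1.1.** (a) The assignment $D\mapsto(A_a(D))_a$ is an equivalence from $\mathbb Sch(\gamma)$ to the $(\infty,2)$-category of enriched functors $\mathbb U_\gamma\to\mathbb St$.

(b) Each $\mathbb U_\gamma(a,b)$ has perfect Hom-objects and a full exceptional collection. There is an isomorphism of rings
$$\bigoplus_{a,b}K_0\big(\mathbb U_\gamma(a,b)\big)\cong R_\gamma ,$$
under which this collection gives a $\mathbb Z$-basis of $e_bR_\gamma e_a$.

(c) Let $E$ be an additive invariant of categories with values in abelian groups which commutes with filtered colimits, such as $K_m$ or $HH_m$. For every category $X$,
$$E\big(\mathbb U_\gamma(a,b)\otimes X\big)\cong e_bR_\gamma e_a\otimes_{\mathbb Z}E(X).$$

We first record a lemma.

**Lemma 4.1.2.** $\mathbb Sch(\gamma)$ has small colimits and tensor products with categories. They are computed on underlying categories, and the functors $A_a$ preserve them.

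*Proof:* A two-term SOD is the same as a transformation $P\to\mathrm{Id}$, with cofiber $Q$, such that $PQ=QP=0$. Consider these projectors for all slices and heights, and for the decompositions in (P). Morphisms of schobers commute with them, so they induce endofunctors of a colimit or a tensor product.

All inclusions and equalities in Proposition 2.2.3 say that certain composites of projectors vanish. This can be checked on generators, so the colimit or tensor product is a Stokes schober. Its flags are generated by the images of the given flags, which gives the universal property. Finally, $A_a$ is a natural retract of the underlying category. ∎

*Proof of Theorem 4.1.1:* (a) By Theorem 3.3.1(a), our functor is the restricted Yoneda functor. By Lemma 4.1.2 it preserves colimits and tensor products. It has a left adjoint, since enriched presheaves form the free cocompletion [Hi]. The unit of the adjunction is an equivalence on representables, and hence everywhere.

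It remains to show that the functor is conservative. Let $F$ be a morphism which is an equivalence on each $A_a$. Each $A_b$ is the first component of some SOD in the orbit. So $F$ commutes with the left adjoint ${}^*\varepsilon_b$ of the embedding of $A_b$. For $y\in A_b$ we have $\mathrm{Hom}(x,y)=\mathrm{Hom}({}^*\varepsilon_bx,y)$, so $F$ is fully faithful. Its image contains all components, so it is an equivalence.

(b) By Theorem 3.3.1, $K_0(A_b(\mathcal M_a))=e_bR_\gamma e_a$ and the exceptional collection exists. An object $x\in A_b(\mathcal M_a)$ corresponds to a morphism $\mathcal M_b\to\mathcal M_a$. On $K_0$ this morphism is $R_\gamma$-linear and sends $e_b$ to $[x]$, so it is $r\mapsto r[x]$. Hence composition corresponds to multiplication.

(c) By Theorem 3.3.1(c), $\mathbb U_\gamma(a,b)\otimes X$ is an increasing union of categories with SODs into copies of $X$. There is one copy for each member of the exceptional collection. ∎

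### 4.2. All Stokes data can be categorified

**Theorem 4.2.1.** Let $\gamma$ be a positive braid. Every Stokes module of type $\gamma$ is isomorphic to $K_0(D)$ for some Stokes schober $D$ of type $\gamma$.

*Proof:* Present the given module $V$ as the cokernel of a map $P_1\to P_0$ between direct sums of the modules $R_\gamma e_a$. Let $\mathcal P_1,\mathcal P_0$ be the corresponding direct sums of the $\mathcal M_a$. Every class in $K_0$ is the class of an object. So by Theorem 3.3.1 the map lifts to a morphism $f:\mathcal P_1\to\mathcal P_0$.

Let $\mathcal E$ be the category of $\aleph_1$-compact $\mathbf k$-modules. The morphism $u:\mathcal P_1\to\mathcal P_1\otimes\mathcal E$ is fully faithful. Its target has zero K-theory by the Eilenberg swindle. Let $D$ be the pushout of $f$ and $u$, a Stokes schober by Lemma 4.1.2.

The category $\mathrm{Ind}(D)$ is the fiber product of $\mathrm{Ind}(\mathcal P_0)$ and $\mathrm{Ind}(\mathcal P_1\otimes\mathcal E)$ along the right adjoints $f^*$ and $u^*$. In these terms the functor from $\mathrm{Ind}(\mathcal P_0)$ is $x\mapsto(x,uf^*x)$, which is fully faithful. So $\mathcal P_0\to D$ is fully faithful, and it has the same Verdier quotient as $u$.

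The localization theorem for nonconnective K-theory [BGT] now gives an exact sequence
$$P_1\to P_0\to K_0(D)\to K_{-1}(\mathcal P_1).$$
The last group vanishes by Theorem 4.1.1(c). Hence $K_0(D)\cong V$. ∎

### 4.3. Other surfaces

Let $X$ be a compact connected oriented surface with nonempty boundary, other than the disc. Put a cyclic positive braid word on each boundary circle, with any number of strands. The boundary of the universal cover consists of countably many lines. Each carries a periodic word, and $\Gamma=\pi_1(X)$ permutes them.

A *Stokes schober on the universal cover* is a category with an SOD in every slice of every line, subject to (M). A *Stokes schober on $X$* is a $\Gamma$-equivariant one. Stokes modules on $X$ are defined in the same way.

For the braid of an irregular class, some power is the braid of an unramified class, and so is divisible by $\Delta^2$. As in Proposition 1.1.2, the lower flags then determine the decompositions. So in this case Stokes modules are the usual Stokes filtered local systems on a wild Riemann surface.

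**Theorem 4.3.1.** The functor sending a Stokes schober on $X$ to its underlying category is corepresented by a schober $\mathcal M_X$. It has a full exceptional collection, and $K_0(\mathcal M_X)$ is the free Stokes module on one generator. Every Stokes module on $X$ is the Grothendieck group of a Stokes schober on $X$.

*Proof:* Repeat Section 3 with one cursor on each line. Omit everything that refers to the end slices, including Move II. The assumption that all generators occur was needed only to compare end pairs with cursor pairs, so it can be dropped.

Start from $\mathrm{Perf}(\mathbf k)$, with all marked subcategories at heights $0<b<n$ equal to zero. Move I on one line does not change these subcategories on the other lines. Each defect of another line is unchanged or acquires the component $Z$. So Proposition 3.2.1 remains valid.

Schedule the moves so that every slice is a full cursor infinitely often and every letter is crossed infinitely often. The proof of Theorem 3.3.1 then produces the free schober on the universal cover. It has a full exceptional collection, and its $K_0$ is the free Stokes module.

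For schobers and modules alike, the left adjoint to forgetting equivariance is the direct sum of all $\Gamma$-translates. It commutes with $K_0$, which gives $\mathcal M_X$. The last assertion is proved as Theorem 4.2.1. ∎

## 5. Markov moves and the Fourier transform

### 5.1. Invariance under Markov moves

In this section $\gamma$ is an arbitrary braid.

Write an object of $\mathbb Sod_{n+1}$ as $(\mathfrak U,B_{n+1})$, where $\mathfrak U=(B_1,\dots,B_n)$ is an SOD of a subcategory $C$. Put $W=C^\perp$. Call the object *doubled* if $W$ is the last component of $(\mathfrak U,B_{n+1})\sigma_n$.

**Lemma 5.1.1.** Restriction to $(C,\mathfrak U)$ is an equivalence from the full subcategory of doubled objects in $\mathbb Sod_{n+1}$ to $\mathbb Sod_n$.

*Proof:* Restriction is well defined by (T). Given $(C,\mathfrak U)\in\mathbb Sod_n$, double $C$ along $Z=B_n$ and take the SOD $(\mathfrak U,Z')$. Its mutation by $\sigma_n$ ends with $(Z',Z'')$, and $Z''=C^\perp$. By (T), it is $\infty$-admissible once we know that the embedding $\iota:C\to\widehat C$ is tame.

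Let $s,t:\widehat C\to C$ and $\varphi:\widehat C\to Z$ be the source, target and fiber functors. Let $\iota',\iota''$ be the embeddings of the halves. The embedding $\varepsilon:Z\to C$ is tame. There are a triangle $\varepsilon\varphi\to s\to t$ and adjunctions
$$t\dashv\iota\dashv s,\qquad {}^*\varepsilon\, s\dashv\iota'\dashv\varphi\dashv\iota''[1]\dashv\varepsilon^*t[-1].$$
Consider the class of functors generated under composition, shifts and cones by $s,t,\varphi,\iota,\iota',\iota''$ and all adjoints of $\varepsilon$. Each generator has both adjoints in this class; for $s$ and $t$ the missing adjoint comes from the triangle. So the whole class consists of tame functors.

The triangle and the adjunctions are natural for morphisms in $\mathbb Sod_n$. The same argument for arrows therefore shows that doubling takes morphisms to morphisms. So doubling is a section of restriction.

Now let $D$ be a doubled object, and put $X=\langle B_1,\dots,B_{n-1}\rangle$. Then $D=\langle\langle X,B_{n+1}\rangle,W\rangle$. Apply Lemma 2.3.2 to $C=\langle X,Z,0\rangle$. It extends the embedding of $C$ to a functor $\Phi:\widehat C\to D$ with $\Phi(Z')\subset B_{n+1}$ and $\Phi(Z'')\subset W$.

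The subcategory $Y=\langle B_n,B_{n+1}\rangle$ equals $\langle B_{n+1},W\rangle$. It also equals $\langle W,B_n\rangle$, since $D=\langle W,C\rangle$ and $Y\cap C=B_n$. So $\Phi$ induces on $Z'$ the equivalence $B_n\simeq Y/W\simeq B_{n+1}$. Moreover $\mathrm{Hom}(c,\Phi z')=\mathrm{Hom}(c,z)$ for $c\in C$, because $W\prec C$. By (2.3.1), $\Phi$ is an equivalence.

Thus every doubled object is a doubling. By Lemma 2.3.2(b), restriction is fully faithful on the Hom-categories between such objects. Since it has a section, it is an equivalence. ∎

**Theorem 5.1.2.** For $\gamma,\beta\in\mathrm{Br}_n$ there are equivalences
$$\mathbb Sch(\gamma)\simeq\mathbb Sch(\beta^{-1}\gamma\beta),\qquad \mathbb Sch(\gamma\sigma_n)\simeq\mathbb Sch(\gamma),$$
where $\gamma\sigma_n\in\mathrm{Br}_{n+1}$. Consequently, up to equivalence, $\mathbb Sch(\gamma)$ depends only on the transverse isotopy class of the closure of $\gamma$. For positive braids it depends only on the link type.

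*Proof:* The first equivalence is $\mathfrak S\mapsto\mathfrak S\beta$.

For the second, let $(\mathfrak S,A_{n+1})\in\mathbb Sod_{n+1}$, with $C$ and $W$ as above. Let $\mu:C={}^\perp W\to W^\perp$ be the mutation equivalence. We have
$$\Delta_{n+1}^2=\Delta_n^2\cdot\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n .$$
The inverse of the second factor takes $(\mathfrak V,A_{n+1})$ first to $(W,\mathfrak V)$ and then to $(\mu\mathfrak V,W)$. So periodicity for $\gamma\sigma_n$ reads
$$(\mathfrak S\gamma,A_{n+1})\,\sigma_n=\big(\mu(\mathfrak S\Delta_n^{-2}),\,W\big).\tag{5.1.3}$$

The last components of the two sides agree exactly when $(\mathfrak S\gamma,A_{n+1})$ is doubled. Suppose this is so, and write $\mathfrak S\gamma=(B_1,\dots,B_n)$. Then $\mu B_a=B_a$ for $a<n$, since $B_a\prec W$. Also $\mu B_n=A_{n+1}$, since $\langle W,B_n\rangle=\langle A_{n+1},W\rangle$. So the left side of (5.1.3) is $(\mu(\mathfrak S\gamma),W)$, and (5.1.3) becomes $\mathfrak S\gamma=\mathfrak S\Delta_n^{-2}$. The second equivalence now follows from Lemma 5.1.1.

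Two braids have transversely isotopic closures if and only if they are related by conjugations, positive Markov moves and their inverses [OS, Wr]. Two positive braids representing the same link are always so related [EV]. ∎

The components $A_a$ along one component of the link are identified by mutations. Both equivalences preserve these categories.

**Remark 5.1.4.** For the negative stabilization $\gamma\sigma_n^{-1}$, the analog of (5.1.3) forces $B_n=W=C^\perp$, so $B_n=0$. If the closure is a knot, the only schober is then zero. For positive $\gamma$ we have $\mathcal M_a\neq0$. So $\mathbb Sch(\gamma)$ does detect the transverse structure.

### 5.2. The Fourier transform

Let $\Theta$ be an irregular class whose exponents all have degree greater than $1$. Let $\Sigma$ be the curve $\{w=q'(z):q\in\Theta\}$ near infinity in $\mathbb C^2$. Its image under $(z,w)\mapsto(w,-z)$ has the form $\{w=\hat q'(z)\}$ for certain Puiseux series $\hat q$.

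By the stationary phase formula [Ma], the parts of the $\hat q$ of positive degree are distinct and have degree greater than $1$. They form the irregular class $\widehat\Theta$ of the Fourier–Laplace transform.

**Corollary 5.2.1.** There is an equivalence $\mathbb Sch(\gamma_\Theta)\simeq\mathbb Sch(\gamma_{\widehat\Theta})$.

*Proof:* Each branch of $\Sigma$ has a parametrization $z=\tau^r$, $w=c\tau^s(1+o(1))$ with $r,s>0$. So $|z|$ and $|w|$ both increase strictly with $|\tau|$ when $|\tau|$ is large.

For all large $a,b$, the ellipsoid $|z|^2/a^2+|w|^2/b^2=1$ therefore meets $\Sigma$ transversally. Since $\Sigma$ is complex, the intersection is transverse to the contact structure. After linear rescaling, these intersections form one isotopy class of transverse links in $S^3$. Taking $b\gg a$ shows that it is the closure of $\gamma_\Theta$.

The same argument applies to the image of $\Sigma$. Its braid is $\gamma_{\widehat\Theta}$, because truncating the $\hat q$ does not change the leading terms of their differences. The map $(z,w)\mapsto(w,-z)$ lies in the connected group $U(2)$, which acts by contactomorphisms. So the two closures are transversely isotopic, and Theorem 5.1.2 applies. ∎

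## 6. Examples and further directions

### 6.1. $N$-spherical functors

By [DKS, Theorem 4.2.1], Stokes schobers of type $\sigma_1^{N-2}$ are the SODs glued from $N$-spherical functors $F$. By [DKS, §4.2], the arrow $x_j$ acts on $K_0$, up to sign, as the $(j-1)$st adjoint of $F$. Theorem 4.1.1 gives the following.

**Corollary 6.1.1.** For $N\ge3$, the $(\infty,2)$-category $\mathbb Sph_N=\mathbb U_{\sigma_1^{N-2}}$ has two objects, and its representations in $\mathbb St$ are the $N$-spherical functors. Its Hom-categories have full exceptional collections, and
$$K_0(\mathbb Sph_N)\cong\mathbb ZQ_{\sigma_1^{N-2}}\big[E_{N-2}(x_1,\dots,x_{N-2})^{-1}\big].$$

For $N=3$ this ring is $\mathrm{Mat}_2(\mathbb Z)$. For $N=4$ each of its four corners is free of rank one over $\mathbb Z[t^{\pm1}]$, in agreement with the description by filtered and graded objects in [GHM, AG].

**Example 6.1.2.** Let $c_1,\dots,c_{N-2}$ be integers whose signed continuant is $\pm1$. For instance, take $N-2$ consecutive entries of the quiddity sequence of a triangulated $N$-gon. By Theorem 4.2.1 there is an $N$-spherical functor between two categories with $K_0=\mathbb Z$ such that it and its successive adjoints act, up to sign, by $c_1,\dots,c_{N-2}$. So every Conway–Coxeter frieze comes from an $N$-spherical functor.

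If the two categories had unimodular Euler forms, the sequence would be constant up to sign; compare [DKS, Example 1.5.4]. So Theorem 4.2.1 cannot be proved using only finite categories.

### 6.2. Open questions

Our computation of K-theory on the disc requires $\gamma$ to be positive, or related to a positive braid by the moves of Theorem 5.1.2. For other braids, the Grothendieck ring of the universal schober should be an interesting transverse invariant, perhaps related to the one in [Ng].

The equivalence in Corollary 5.2.1 is built from a chosen sequence of Markov moves. We have not shown that it is independent of this choice. Nor have we compared its action on $K_0$ with the analytic Fourier–Laplace transform. We have also not treated schobers with vanishing cycles at finite singular points, which are needed for exponents of degree at most $1$.
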